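\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\sE}{\mathsf E}
\newcommand{\T}{\top}
\newcommand{\ii}{\mathrm i}
\newcommand{\Xf}{X_{\mathrm{free}}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\smin}{s_{\min}}
\newcommand{\eqlaw}{\stackrel{\mathcal L}{=}}
\newcommand{\toP}{\xrightarrow[n\to\infty]{\mathcal P}}
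\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\im}{Im}

\title{May's criterion on half of the species, with application\\
to the phase transition of sparse Lotka-Volterra systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We first reduce the equilibrium problem of a random Lotka-Volterra (LV) system to a linear problem, in every finite dimension. The law of the interaction matrix $\Sigma$ need only be non-degenerate and invariant under conjugation by diagonal sign matrices. Let $\delta$ be the mean number of eigenvalues in $[1,\infty)$ of a uniformly chosen principal submatrix. With probability at least $1-2\delta$, an uninvadable equilibrium exists for all growth rates at once. For sign-symmetric growth rates, this equilibrium is unique and has an explicit law, up to an error $4\delta$. When $\Sigma$ is symmetric, the probability that global stability fails equals, up to a factor $4$, the probability that the submatrix violates May's criterion. \\
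We then locate the transition for sparse, non-Gaussian matrices with arbitrary variance and correlation profiles. It occurs when the real pseudospectrum of $\Sigma$ reaches $\sqrt2$. For symmetric matrices, all trajectories converge if $\|\Sigma\|<\sqrt2$ and some explode if $\|\Sigma\|>\sqrt2$, whatever the growth rates. For elliptic matrices we obtain the threshold $\sqrt2/(1+\rho)$ predicted in physics. For i.i.d.\ entries, this threshold remains exact when the mean degree is bounded.
\end{abstract}

\section{Introduction}

Consider $n$ species whose abundances obey the Lotka-Volterra (LV) equation
\begin{equation}\label{lv}
\dot u(t)=u(t)\odot\bigl(r+(\Sigma-I)u(t)\bigr),\qquad u(0)\in(0,\infty)^n ,
\end{equation}
with growth rates $r\in\RR^n$ and a random interaction matrix $\Sigma$. A trajectory can only converge to an equilibrium that no absent species is able to invade. These \emph{uninvadable} equilibria form the set
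\[
\cU(\Sigma,r)=\{u\in\RR_+^n\,:\,u=(r+\Sigma u)_+\},
\]
which is the solution set of a Linear Complementarity Problem (LCP) \cite{cps,tak}. A central question since May \cite{may} is how strong the interactions can be before the community loses its equilibrium. May's linear criterion asks that the spectrum of $\Sigma$ lie to the left of $1$. It takes no account of extinctions, and the set of survivors depends on $\Sigma$ in a complicated way.

For an elliptic matrix, with entries of variance $\sigma^2/n$ and a correlation $\rho$ between $\Sigma_{ij}$ and $\Sigma_{ji}$, non-rigorous computations \cite{od,bun,gal} place the transition at $\sigma=\sqrt2/(1+\rho)$. The rigorous analysis of the equilibrium has relied on Approximate Message Passing (AMP). It was carried out for Gaussian symmetric matrices in \cite{ahmn} and for Gaussian elliptic ones in \cite{ghn24}. Hachem \cite{hac}, whose paper is our starting point, treated symmetric matrices with a sparse variance profile, and \cite{ghn25} extends his AMP algorithm to correlation profiles. In \cite{ahmn,ghn24,hac}, existence and uniqueness come from a deterministic theorem, which is applied under the condition $(\Sigma+\Sigma^\T)/2<I$. This condition reads $\|\Sigma\|<1$ in \cite{hac}, and $\sigma<1/\sqrt{2(1+\rho)}$ in the elliptic case \cite{cen}. The gap with the predicted threshold is pointed out in \cite{ghn24}. Inside this gap the LCP is not monotone and, to our knowledge, even its solvability had not been established.

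We show that the transition is governed by the following principle:
\begin{quote}
\emph{Under sign symmetry, the equilibrium problem for the $n$ species is equivalent to the linear problem for a subset of species chosen by fair coin flips, independently of $\Sigma$.}
\end{quote}
Theorems~\ref{th-gal} and~\ref{th-sym} make this precise at finite $n$, with no independence, moment or connectivity condition. Now, deleting half of the species of a matrix with a variance profile has the same spectral effect as dividing it by $\sqrt2$. This yields the sharp threshold for arbitrary variance and correlation profiles (Theorem~\ref{th-prof}), and the abundance distribution up to this threshold (Theorem~\ref{th-law}). In the model of \cite{hac} with symmetrically distributed entries, the boundary between convergence and explosion is $\|\Sigma\|=\sqrt2$ (Theorem~\ref{th-norm}). The method also reaches networks of bounded mean degree (Theorem~\ref{th-bdd}), where the Gaussian approximation behind AMP is not available.

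Several of the ingredients have a history. Counting by sign flips goes back at least to Wendel \cite{wen}, and it underlies the average-case analysis of the LCP \cite{sai,tod}. In ecology, Serv\'an \emph{et al.}\ \cite{ser} used it to show that the number of survivors is binomial, \emph{assuming} a Lyapunov condition that guarantees uniqueness. Our identity~\eqref{ident} is a version of this classical count. It is also known that an LCP is solvable when an associated homogeneous problem has no large eigenvalue \cite{cps,rt}. The new step is to apply the sign count to the eigenvectors of this homogeneous problem. This proves existence with high probability. Since the mean number of equilibria is one, uniqueness follows, and no Lyapunov condition is needed.

Let us state the limits of these results. Existence, and the convergence or explosion of the symmetric dynamics, are obtained for all $r$. Uniqueness and the law of the equilibrium are obtained for sign-symmetric $r$, as in \cite{ser}, and not for the positive $r$ of \cite{hac}. In the generality of Theorem~\ref{th-gal}, uniqueness is false for positive $r$ (Remark~\ref{rk-r}). For non-symmetric $\Sigma$, we do not prove that the trajectories converge.

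The finite-dimensional results are stated in Section~\ref{sec-gal}, and their applications in Section~\ref{sec-app}. Sections~\ref{prf-gal} to~\ref{prf-bdd} contain the proofs.

\section{Sign-invariant LV systems: problem statement and results}
\label{sec-gal}

Throughout this section, $n$ is fixed. A \emph{sign matrix} is a diagonal matrix with diagonal entries $\pm1$. For $J\subset[n]$, we write $A_J$ for the principal submatrix of $A$, and $P_J$ for the coordinate projection. Operations on vectors are performed entrywise. We set $\sg(y)=1$ if $y\ge0$, and $\sg(y)=-1$ otherwise.

\begin{assumption}\label{a-sign}
$D\Sigma D\eqlaw\Sigma$ for each sign matrix $D$.
\end{assumption}
\begin{assumption}\label{a-nd}
Almost surely, no principal submatrix of $\Sigma$ has the eigenvalue $1$.
\end{assumption}

Assumption~\ref{a-sign} holds on any interaction graph if the diagonal is deterministic and the pairs $(\Sigma_{ij},\Sigma_{ji})$, $i<j$, are independent and symmetrically distributed. It also holds for orthogonally invariant matrices, and for any fixed matrix conjugated by random signs. Assumption~\ref{a-nd} is mild. Whatever the law of $\Sigma$, it holds for $\tau\Sigma$ for all but countably many $\tau>0$, since a finite measure has countably many atoms.

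We say that $r$ is \emph{sign-symmetric} if it is independent of $\Sigma$ and $Dr\eqlaw r$ for each sign matrix $D$.

The linear model is defined as follows. Let $\cJ$ be a uniform subset of $[n]$, independent of $(\Sigma,r)$. Define $x,y\in\RR^n$ and a sign matrix $\hat D$ by
\begin{equation}\label{lin}
x_\cJ=(I-\Sigma_\cJ)^{-1}r_\cJ,\quad x_{\cJ^c}=0,\quad y=r+\Sigma x,\quad
\hat D_{ii}=\begin{cases}\phantom{-}\sg(y_i)&i\in\cJ,\\-\sg(y_i)&i\notin\cJ.\end{cases}
\end{equation}
Let $N(A)$ be the number of eigenvalues of $A$ on the real half-line $[1,\infty)$, counted with algebraic multiplicity, and put
\[
\delta(\Sigma)=\EE N(\Sigma_\cJ).
\]
Finally, let $u_\star$ be the element of $\cU(\Sigma,r)$ when this set is a singleton, and $u_\star=0$ otherwise.

\begin{theorem}\label{th-gal}
Let Assumptions~\ref{a-sign} and~\ref{a-nd} hold, and let $r$ be sign-symmetric.
\begin{enumerate}[label=\roman*)]
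\item With probability at least $1-2\delta(\Sigma)$, the set $\cU(\Sigma,b)$ is non-empty for every $b\in\RR^n$.
\item For each measurable $f\geq0$,
\begin{equation}\label{ident}
\EE\sum_{u\in\cU(\Sigma,r)}f(\Sigma,r,u)=\EE f(\hat D\Sigma\hat D,\hat Dr,|x|).
\end{equation}
\item With probability at least $1-4\delta(\Sigma)$, the set $\cU(\Sigma,r)$ is a singleton. The total variation distance between the laws of $(\Sigma,r,u_\star)$ and $(\hat D\Sigma\hat D,\hat Dr,|x|)$ is at most $4\delta(\Sigma)$.
\end{enumerate}
\end{theorem}

Suppose that $r$ has a density. Then, up to the error $4\delta(\Sigma)$, the survivors form a uniform subset, their number is binomial, and their interaction matrix has the spectrum of an unselected submatrix $\Sigma_\cJ$. The identity~\eqref{ident} is also useful when $\delta(\Sigma)$ is large, since it gives, for each $L=L(\|r\|)$,
\begin{equation}\label{markov}
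\PP\bigl[\exists u\in\cU(\Sigma,r),\ \|u\|\le L\bigr]\le\PP\bigl[\|x\|\le L\bigr].
\end{equation}

\begin{remark}
If the time averages of a solution of~\eqref{lv} converge to $\bar u$, then $t^{-1}\log u(t)\to r+(\Sigma-I)\bar u$, which forces $\bar u\in\cU(\Sigma,r)$. On the uniqueness event, all such solutions have the mean abundances $u_\star$.
\end{remark}

For symmetric matrices, the comparison is two-sided and covers the dynamics. Put
\[
\lambda_+(A)=\max\{w^\T Aw\,:\,w\in\RR_+^n,\ \|w\|=1\},
\]
and let $\lmax$ of the empty matrix be $-\infty$. An equilibrium is \emph{globally stable} if it is Lyapunov stable and attracts all of $(0,\infty)^n$.

\begin{theorem}\label{th-sym}
Let $\Sigma$ be symmetric and satisfy Assumption~\ref{a-sign}. For each $t\in\RR$,
\begin{equation}\label{two}
\PP[\lmax(\Sigma_\cJ)\ge t]\ \le\ \PP[\lambda_+(\Sigma)\ge t]\ \le\ 2\,\PP[\lmax(\Sigma_\cJ)\ge t].
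\end{equation}
If $\lambda_+(\Sigma)<1$, then for every $r\in\RR^n$, each solution of~\eqref{lv} converges to a point of $\cU(\Sigma,r)$. If $\lambda_+(\Sigma)>1$, then for every $r\in\RR^n$, a non-empty open set of initial values leads to explosion in finite time.

If moreover Assumption~\ref{a-nd} holds and $r$ is sign-symmetric, then, with $\pi=\PP[\lmax(\Sigma_\cJ)\ge1]$,
\begin{equation}\label{glob}
\pi\ \le\ \PP\bigl[\text{\eqref{lv} has no globally stable equilibrium}\bigr]\ \le\ 4\pi .
\end{equation}
\end{theorem}

The quantity $\lambda_+$ is the value of non-negative principal component analysis. For a Gaussian Wigner matrix of norm $2$, Montanari and Richard \cite{mr} found the limit $\sqrt2$. The inequalities~\eqref{two} explain this value and give its analogue for every sign-invariant ensemble.

\begin{remark}[the symmetry of $r$ is needed]\label{rk-r}
Let $\Sigma=\frac3{2n}\xi\xi^\T$, where $\xi$ has i.i.d.\ fair signs and $3\nmid n$. Both assumptions hold, and $\delta(\Sigma)=\PP[|\cJ|>2n/3]\to0$. Let $p$ be the proportion of positive $\xi_i$. For $r=1_n$, the uninvadable equilibria are the vectors $(1_n+\frac32\theta\xi)_+$ with
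\[
p\,(1+\tfrac32\theta)_+-(1-p)(1-\tfrac32\theta)_+-\theta=0 .
\]
For $p$ near $1/2$, the left side alternates in sign at $\theta=-3,-\frac23,\frac23,3$. There are thus three equilibria with high probability.
\end{remark}

\section{Application to large sparse LV systems}
\label{sec-app}

From now on $n\to\infty$, and the dependence on $n$ is implicit. The variance profile $V=[v_{ij}]$ and the covariance profile $T=[t_{ij}]$ are defined by $v_{ij}=\EE\Sigma_{ij}^2$ and $t_{ij}=\EE\Sigma_{ij}\Sigma_{ji}$.

\begin{hypothesis}\label{hyp}
The diagonal of $\Sigma$ is zero, and:
\begin{itemize}
\item The pairs $(\Sigma_{ij},\Sigma_{ji})$, $i<j$, are independent, and each has the same law as its opposite.
\item $\sum_j(v_{ij}+v_{ji})\le C_V$ for all $i$ and $n$.
\item $|\Sigma_{ij}|\le K_n^{-1/2}$, where $K_n/(\log n)^4\to\infty$.
\end{itemize}
\end{hypothesis}

No structure is imposed on $V$ or $T$, and the $t_{ij}$ may have both signs. Unbounded entries can be handled as soon as $(\log n)^2\max|\Sigma_{ij}|\to0$ in probability. Indeed, conditioning on $[\max|\Sigma_{ij}|\le K_n^{-1/2}]$, an event of probability $1-o(1)$ for a suitable $K_n$, produces a matrix that satisfies the hypothesis. This covers Gaussian entries with $\max v_{ij}=o((\log n)^{-5})$.

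We denote by $\smin$ the least singular value. A sequence $\tau_n\in(0,1]$ is called \emph{admissible} if $\tau_n\Sigma$ satisfies Assumption~\ref{a-nd}.

\begin{theorem}\label{th-prof}
Under Hypothesis~\ref{hyp}, the following assertions are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There is $c>0$ such that $\PP[\,\smin(sI-\Sigma)\ge c\text{ for all real }s\ge\sqrt2\,]\to1$.
\item There is $L>0$ such that, for $\Sigma'\in\{\Sigma,\Sigma^\T\}$, each admissible $(\tau_n)$, and each sequence of sign-symmetric vectors $r$,
\[
\PP\bigl[\exists u\in\cU(\tau_n\Sigma',r),\ \|u\|\le L\|r\|\bigr]\to1 .
\]
\end{enumerate}
They imply that $\delta(\Sigma)\le1/n$ for $n$ large. Under Assumption~\ref{a-nd}, with probability $1-O(1/n)$, an uninvadable equilibrium then exists for all growth rates, and it is unique for a given sign-symmetric $r$.
\end{theorem}

Assertion (a) is a robust form of May's criterion on the real axis, with $1$ replaced by $\sqrt2$. Throughout this range, the measure $\mu^{u_\star}=n^{-1}\sum_i\delta_{u_{\star,i}}$ is close to a mixture of truncated Gaussians. Below, $\xi\sim\cN(0,1)$, and $\boldsymbol d_2$ is the Wasserstein distance.

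\begin{theorem}\label{th-law}
Let Hypothesis~\ref{hyp}, Assumption~\ref{a-nd} and (a) hold, and let $r\sim\cN(0,I)$ be independent of $\Sigma$. For $n$ large, the system
\begin{equation}\label{sys}
\chi=1+\tfrac12\,\chi\odot T\chi,\qquad q=\chi^2\odot\bigl(1+\tfrac12Vq\bigr)
\end{equation}
has a unique solution in $\RR^n\times\RR_+^n$. Moreover, $\max_iq_i$ is bounded, and
\[
\boldsymbol d_2\Bigl(\mu^{u_\star},\ \frac1n\sum_{i\in[n]}\mathscr L\bigl((\sqrt{q_i}\,\xi)_+\bigr)\Bigr)\toP0 .
\]
\end{theorem}

For $T=V$, the system~\eqref{sys} is the counterpart of the one in \cite{hac}, with $\chi=1+\zeta$ and all survival probabilities equal to $1/2$.

\begin{corollary}\label{cor}
Let Hypothesis~\ref{hyp} and Assumption~\ref{a-nd} hold, and let $r$ be as in Theorem~\ref{th-law}. Suppose that, uniformly in $i$, the sums $\sum_jv_{ij}$ and $\sum_jv_{ji}$ tend to $\sigma^2>0$, and $\sum_jt_{ij}\to\rho\sigma^2$. Then (a) holds if and only if $\sigma(1+\rho)<\sqrt2$. In this case, $\mu^{u_\star}\to\mathscr L((\sqrt{q_0}\,\xi)_+)$ in probability, with
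\[
\chi_0=\frac2{1+\sqrt{1-2\rho\sigma^2}},\qquad q_0=\frac{\chi_0^2}{1-\sigma^2\chi_0^2/2}.
\]
Otherwise, with the convention $\inf\emptyset=\infty$,
\begin{equation}\label{div}
\inf\bigl\{\|u\|^2/n\,:\,u\in\cU(\Sigma,r)\bigr\}\toP\infty .
\end{equation}
\end{corollary}

We next return to the symmetric model of \cite{hac}.

\begin{theorem}\label{th-norm}
If $\Sigma$ is symmetric and satisfies Hypothesis~\ref{hyp}, then
\[
\lambda_+(\Sigma)-\|\Sigma\|/\sqrt2\toP0 .
\]
\end{theorem}

Combining this with Theorem~\ref{th-sym} gives the following, with high probability. If $\|\Sigma\|$ stays below $\sqrt2-\varepsilon$, all trajectories converge, for all growth rates. Under Assumption~\ref{a-nd}, there is also a globally stable equilibrium for sign-symmetric $r$. If $\|\Sigma\|$ stays above $\sqrt2+\varepsilon$, there are exploding trajectories for all growth rates.

\begin{remark}[the symmetry of the entries is needed]
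For entries that are merely centered, the constant in the condition $\|\Sigma\|<1$ of \cite{hac} cannot be improved. Take $K$-regular graphs with diverging girth and $K/(\log n)^4\to\infty$. Put $\Sigma_{ij}=\Sigma_{ji}=\vartheta_{ij}/\sqrt K$ on the edges, where the $\vartheta_{ij}$ are i.i.d., centered, of unit variance, two-valued, and positive with probability $p$. Then $\EE(\vartheta_{ij})_+^2=1-p$, and $\|\Sigma\|\le2+o(1)$ by Lemma~\ref{lm-free} below.

Fix a root. Let $w^k$ be supported on the vertices at distance $k$, with $w^k_j$ the product of the positive parts of the weights along the path to $j$. For fixed $k\geq1$, the law of large numbers gives $\langle w^{k},\Sigma w^{k-1}\rangle=\|w^{k}\|^2\to(1-p)^{k}$. The test vector $\sum_{k\le l}(1-p)^{-k/2}w^k$ then shows that $\lambda_+(\Sigma)\ge\frac{2l}{l+1}\sqrt{1-p}-o(1)$. Thus $\lambda_+(\Sigma)/\|\Sigma\|$ can be arbitrarily close to $1$.
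\end{remark}

\subsection*{Bounded mean degree}

Our last result needs no condition on the connectivity. It applies, for instance, to a directed Erd\H os-R\'enyi graph of fixed mean degree with weights $\pm a$.

\begin{theorem}\label{th-bdd}
Let $\Sigma$ satisfy Assumption~\ref{a-nd}, with a zero diagonal and i.i.d.\ symmetrically distributed off-diagonal entries, whose law may depend on $n$. Assume that $|\Sigma_{12}|\le a$ for a constant $a<1$, and that $n\EE\Sigma_{12}^2\to\sigma^2$. Let $r$ be sign-symmetric with i.i.d.\ entries of unit variance and bounded fourth moment.

If $\sigma<\sqrt2$, then $\delta(\Sigma)\to0$ and $\|u_\star\|^2/n$ is tight. If $\sigma\ge\sqrt2$, then~\eqref{div} holds.
\end{theorem}

\section{Proofs of Theorems~\ref{th-gal} and~\ref{th-sym}}
\label{prf-gal}

We fix a deterministic matrix $A$ and count over its $2^n$ conjugates $DAD$. Averaging over $A=\Sigma$ then turns these counts into probabilities, by Assumption~\ref{a-sign}. We call $A$ non-degenerate if no $A_J$ has the eigenvalue $1$. In this case, each $I-AP_J$ is invertible.

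\subsection{Exchanging signs and subsets}

For a sign matrix $D$ and $y\in\RR^n$, put
\[
F_D(y)=y-AD(Dy)_+,\qquad J(D,y)=\{i\,:\,D_{ii}=\sg(y_i)\}.
\]
For each fixed $y$, the map $D\mapsto J(D,y)$ is a bijection from the sign matrices onto the subsets of $[n]$. Furthermore,
\begin{equation}\label{key}
D(Dy)_+=P_{J(D,y)}\,y .
\end{equation}
For $b\in\RR^n$, let $x^J,y^J,D^J$ be given by~\eqref{lin} with $(A,b,J)$ in place of $(\Sigma,r,\cJ)$. Thus $y^J=(I-AP_J)^{-1}b$, $x^J=P_Jy^J$, and $J(D^J,y^J)=J$.

\begin{lemma}\label{lm-bij}
If $A$ is non-degenerate, then $J\mapsto(D^J,|x^J|)$ is a bijection from the subsets of $[n]$ onto the set of pairs $(D,u)$ such that $u\in\cU(DAD,Db)$.
\end{lemma}
\begin{proof}
The relations $y=b+ADu$ and $u=(Dy)_+$ identify $\cU(DAD,Db)$ with $\{y:F_D(y)=b\}$. By~\eqref{key}, the bijection $(D,y)\mapsto(J(D,y),y)$ sends the pairs with $F_D(y)=b$ onto the pairs with $(I-AP_J)y=b$. These are the pairs $(J,y^J)$, and $(D^Jy^J)_+=|x^J|$.
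\end{proof}

\begin{lemma}\label{lm-deg}
If $A$ is non-degenerate, then $F_D$ is onto for all but at most $2\sum_JN(A_J)$ sign matrices $D$.
\end{lemma}
\begin{proof}
By~\eqref{key}, $F_D$ has no zero on the unit sphere. Let $\deg F_D$ be its Brouwer degree at $0$ on the unit ball. If $\deg F_D\ne0$, the image of $F_D$ contains a neighborhood of $0$, and hence all of $\RR^n$ by positive homogeneity. It is thus enough to count the $D$ with $\deg F_D\neq1$.

A small enough perturbation of $A$ preserves non-degeneracy and all these degrees. It does not increase any $N(A_J)$, because $[1,\infty)$ is closed. We may therefore assume that each $A_J$ has a simple spectrum.

If $\deg F_D\ne1$, the homotopy $y-\tau AD(Dy)_+$ from the identity to $F_D$ vanishes for some $\tau\in(0,1]$ and some unit vector $y$. With $J=J(D,y)$, this reads $AP_Jy=\tau^{-1}y$. The non-zero eigenvalues of $AP_J$ are those of $A_J$, and they are simple. Given $J$, there are therefore at most $2N(A_J)$ choices for $y$. The pair $(J,y)$ determines $D$.
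\end{proof}

\subsection{Proof of Theorem~\ref{th-gal}}

If $F_D$ is onto, then $\cU(DAD,b)\ne\emptyset$ for all $b$. Dividing the count of Lemma~\ref{lm-deg} by $2^n$ and averaging over $A=\Sigma$ gives~i).

Since $(D\Sigma D,Dr)\eqlaw(\Sigma,r)$, the left side of~\eqref{ident} equals
\[
\EE\,2^{-n}\sum_D\ \sum_{u\in\cU(D\Sigma D,Dr)}f(D\Sigma D,Dr,u),
\]
and Lemma~\ref{lm-bij} gives~ii).

Write $\cU=\cU(\Sigma,r)$. Taking $f=1$, we get $\EE|\cU|=1$. Hence
\begin{equation}\label{mult}
\PP[|\cU|\ge2]\le\EE(|\cU|-1)_+=\PP[\cU=\emptyset].
\end{equation}
With~i), this yields $\PP[|\cU|=1]\ge1-4\delta(\Sigma)$. By~\eqref{ident}, both laws in~iii) dominate the measure $\PP[(\Sigma,r,u_\star)\in\cdot\,,\ |\cU|=1]$. The bound on their distance follows. \qed

\subsection{Proof of Theorem~\ref{th-sym}}

For $A$ symmetric and $b\in\RR^n$, let $\Phi(u)=b^\T u+\frac12u^\T(A-I)u$. If $\lambda_+(A)<1$, then $\Phi$ has compact superlevel sets in $\RR_+^n$. It attains its maximum there, and each maximizer belongs to $\cU(A,b)$ by the first order conditions.

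\paragraph{The inequalities~\eqref{two}.}
It suffices to show that
\begin{equation}\label{count}
|\{J:\lmax(A_J)\ge t\}|\le|\{D:\lambda_+(DAD)\ge t\}|\le2\,|\{J:\lmax(A_J)\ge t\}| .
\end{equation}
Let $w$ attain $\lambda_+(DAD)$, let $J$ be its support, and put $z=Dw$. Then $z_J$ is a local maximizer of the Rayleigh quotient of $A_J$, and hence a top eigenvector. Together with the first order conditions outside $J$, this gives
\begin{equation}\label{kkt}
\lambda_+(DAD)=\lmax(A_J),\qquad D_{ii}z_i>0\ \ (i\in J),\qquad D_{ii}(Az)_i\le0\ \ (i\notin J).
\end{equation}
The counts in~\eqref{count} are left-continuous in $t$, so we may assume that $t$ is not an eigenvalue of any $A_J$. After adding a multiple of $I$ to $A$, we have $t=1$ and $A$ is non-degenerate. The counts are then locally constant in $A$. We may thus also assume that, for each $J\neq\emptyset$, the top eigenvalue of $A_J$ is simple and its eigenvector $z$, extended by zero, satisfies $(Az)_i\ne0$ for $i\notin J$. These are indeed open and dense conditions. By~\eqref{kkt}, the set $J$ now determines $D$ up to a global sign. This proves the upper bound.

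For the lower bound, choose $b$ such that no $y^J$ has a zero coordinate. Suppose that $\lambda_+(DAD)<1$, and let $u$ maximize the function $\Phi$ associated with $(DAD,Db)$. By Lemma~\ref{lm-bij}, $(D,u)=(D^J,|x^J|)$ for some $J$, which is the support of $u$. The second order condition and non-degeneracy give $\lmax(A_J)<1$. Distinct $D$ give distinct $J$, so that
\[
|\{D:\lambda_+(DAD)<1\}|\le|\{J:\lmax(A_J)<1\}| .
\]
It remains to take complements.

\paragraph{The dynamics.}
Take $(A,b)=(\Sigma,r)$ and $g=\nabla\Phi(u)$. Along~\eqref{lv}, we have $\dot\Phi=\sum_iu_ig_i^2\geq0$.

If $\lambda_+(\Sigma)<1$, the trajectories are therefore bounded. In the variable $w=2\sqrt u$, Equation~\eqref{lv} is the gradient flow of the polynomial $\Phi(w^2/4)$. Bounded trajectories of an analytic gradient flow converge \cite{loj}. The limit $\bar u$ satisfies $\bar u_ig_i(\bar u)=0$. It also satisfies $g_i(\bar u)\le0$, since otherwise $u_i(t)$ would grow exponentially. Thus $\bar u\in\cU(\Sigma,r)$. If this set is a singleton, its element is the unique maximizer of $\Phi$. The superlevel sets of $\Phi$ then form a basis of forward invariant neighborhoods, and the equilibrium is globally stable.

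If $\lambda_+(\Sigma)>1$, put $\nu=\sum_iu_i$. The open set $O=\{u\in(0,\infty)^n:\Phi>2\|r\|_\infty\nu\}$ is not empty. In $O$, using the Cauchy-Schwarz inequality for the second bound,
\[
\dot\nu=2\Phi-r^\T u\ge\tfrac32\Phi>0,\qquad \dot\Phi\ge\dot\nu^2/\nu\ge\tfrac32\,\Phi\,\dot\nu/\nu .
\]
Hence $\nu$ and $\Phi/\nu^{3/2}$ are non-decreasing. The trajectory stays in $O$, and $\dot\nu\ge c\nu^{3/2}$ for some $c>0$. It explodes in finite time.

Finally, under Assumption~\ref{a-nd}, \eqref{kkt} shows that $\lambda_+(\Sigma)\ne1$ almost surely. The lower bound in~\eqref{glob} then follows from~\eqref{two}. The upper bound follows from~\eqref{two} and~\eqref{mult}, since $\cU\ne\emptyset$ when $\lambda_+(\Sigma)<1$. \qed

\section{Proofs of Theorems~\ref{th-prof}, \ref{th-law} and~\ref{th-norm}}
\label{prf-prof}

The task is to compare $\sqrt2\,\Sigma_\cJ$ with $\Sigma$. Each of these matrices is close to a deterministic operator, its free model. We show that the spectral gap of a free model is controlled by the diagonal of its resolvent, and that the two diagonals nearly coincide on $\cJ$.

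\subsection{The free model}

Let $X$ be the symmetric $2n\times2n$ matrix with $2\times2$ blocks $X_{ij}=\left[\begin{smallmatrix}0&\Sigma_{ij}\\\Sigma_{ji}&0\end{smallmatrix}\right]$. Let $B$ be block diagonal with blocks $B_0=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. The eigenvalues of $X-sB$ are the singular values of $sI-\Sigma$ and their opposites. The positive map $S(G)=\EE XGX$ preserves block diagonal matrices, on which it acts by
\[
S(G)_i=\sum_jS_{ij}(G_j),\qquad
S_{ij}\begin{bmatrix}a&b\\c&d\end{bmatrix}=\begin{bmatrix}v_{ij}d&t_{ij}c\\t_{ij}b&v_{ji}a\end{bmatrix}.
\]
Write the Gaussian matrix with the covariance of $X$ as $\sum_k\xi_kA_k$, with real symmetric $A_k$ and i.i.d.\ standard Gaussians $\xi_k$. Let $\ell_k$ be the creation operators on the full Fock space with vacuum $\Omega$, so that $\ell_k^*\ell_l=\delta_{kl}$ and $\ell_k^*\Omega=0$. Put
\[
\Lambda=\sum_kA_k\otimes\ell_k,\qquad\Xf=\Lambda+\Lambda^*,\qquad\sE=\mathrm{id}\otimes\langle\Omega,\cdot\,\Omega\rangle .
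\]
Then $\Lambda^*G\Lambda=S(G)$ for each matrix $G$, and $\|\Xf\|\le2\|S(I)\|^{1/2}\le2\sqrt{C_V}$. If $Z$ is block diagonal with $\im Z>0$, then $\sE(Z-\Xf)^{-1}$ is block diagonal. By \cite{hrs}, it is the unique solution with $\im G<0$ of
\begin{equation}\label{mde}
G^{-1}=Z-S(G).
\end{equation}
For $s\in\RR$ and $\eta>0$, let $H_s=\Xf-sB$, let $m(s)$ be the distance from $0$ to the spectrum of $H_s$, and put
\[
G=\sE(\ii\eta-H_s)^{-1},\qquad W=-\eta^{-1}\im G=\sE(H_s^2+\eta^2)^{-1},\qquad\omega(s,\eta)=\|W\| .
\]
Thus $G$ solves~\eqref{mde} with $Z=\ii\eta+sB$. Since $H_s$ anticommutes with $I\otimes\diag(1,-1)$, the blocks $W_i$ are diagonal. A superscript $J$ refers to the same objects built from $\sqrt2\,\Sigma_J$.

\begin{lemma}\label{lm-free}
Fix $\varepsilon,\eta>0$.
\begin{enumerate}[label=\roman*)]
\item For $n$ large and each $s$, the inequalities $|\smin(sI-\Sigma)-m(s)|\le\varepsilon$ and $|\,\|\Sigma\|-\|\Xf\|\,|\le\varepsilon$ each hold with probability at least $1-n^{-5}$.
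\item Uniformly in $i$ and in bounded $s$, we have $\EE\bigl\|[((X-sB)^2+\eta^2)^{-1}]_{ii}-W_i\bigr\|\to0$.
\end{enumerate}
The same holds for $\sqrt2\,\Sigma_J$, uniformly in the deterministic set $J\neq\emptyset$. The pairs need only be centered, rather than symmetrically distributed.
\end{lemma}

This lemma is deduced from known results in Appendix~\ref{anx}. The next one rests on a factorization of the kind used by Lehner \cite{leh}.

\begin{lemma}\label{lm-gap}
With $\omega=\omega(s,\eta)$,
\[
\omega\ \le\ \frac1{m(s)^2+\eta^2}\ \le\ 16\,\omega\,(1+\|S(I)\|\,\omega)^6 .
\]
\end{lemma}
\begin{proof}
The middle term is $\|(\ii\eta-H_s)^{-1}\|^2$, and the first inequality is clear. Let $Y=I+S(W)$ and $\kappa=1+\|S(I)\|\omega$, so that $I\le Y\le\kappa I$. By~\eqref{mde}, $\im G^{-1}=\eta Y$. Therefore
\begin{equation}\label{ward}
W=G^*YG=GYG^*,
\end{equation}
and $\|G\|^2\le\omega$. For $\Theta\in\{G\Lambda,G^*\Lambda\}$, we obtain
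\[
\Theta^*Y\Theta=S(W)=Y-I\le(1-1/\kappa)Y .
\]
Hence $\|\Theta^k\|\le\kappa^{1/2}(1-1/\kappa)^{k/2}$, and $\|(I-\Theta)^{-1}\|\le2\kappa^{3/2}$. On the other hand, \eqref{mde} gives
\begin{equation}\label{fact}
\ii\eta-H_s=(I-\Lambda^*G)\,G^{-1}\,(I-G\Lambda).
\end{equation}
Thus $\|(\ii\eta-H_s)^{-1}\|\le4\kappa^3\omega^{1/2}$.
\end{proof}

\begin{lemma}\label{lm-cav}
We have $m(s)>0$ if and only if the system
\begin{equation}\label{cav}
g\odot(s-Tg)=1,\qquad d=g^2\odot(1+Vd)
\end{equation}
has a solution in $\RR^n\times\RR_+^n$. This solution is then unique, and $d_i=(W_i)_{22}$ at $\eta=0$.
\end{lemma}
\begin{proof}
If $m(s)>0$, then \eqref{mde} and~\eqref{ward} extend to $\eta=0$. The blocks of $G=-\sE H_s^{-1}$ are real, symmetric and off-diagonal. Writing $G_i=g_iB_0$ and $W_i=\diag(a_i,d_i)$, the two identities become~\eqref{cav} together with $a=g^2\odot(1+V^\T a)$.

Conversely, given a solution, the non-negative matrix $\diag(g^2)V$ maps the positive vector $d$ to a strictly smaller one. Its spectral radius, which is also that of $\diag(g^2)V^\T$, is therefore below $1$. So the equation for $a$ has a positive solution. The matrices $G$ and $W$ built from $(g,a,d)$ satisfy \eqref{mde} and~\eqref{ward} with $\eta=0$. By the previous proof, the factors in~\eqref{fact} are invertible, and $m(s)>0$. Since $\ell_k^*\Omega=0$, inverting~\eqref{fact} gives $G=-\sE H_s^{-1}$. This determines $g$, and then $d$.
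\end{proof}

\subsection{Deleting half of the species}

\begin{lemma}\label{lm-half}
Fix $\varepsilon,\eta>0$. For $n$ large and each $s$, with probability at least $1-n^{-5}$, we have $\|W^\cJ_i-W_i\|\le\varepsilon$ for all $i\in\cJ$.
\end{lemma}
\begin{proof}
Let $\Delta_i=\sum_j(2\cdot\mathbf 1_{j\in\cJ}-1)S_{ij}(G_j)$. Each entry of $\Delta_i$ is a sum of independent fair signs with deterministic coefficients. The squared moduli of these coefficients add up to at most $C_V/(K_n\eta^2)$. By Hoeffding's inequality, for any fixed $\varepsilon'\in(0,\eta/2)$ and $n$ large, $\max_i\|\Delta_i\|\le\varepsilon'$ with probability at least $1-n^{-5}$.

For $i\in\cJ$, we have $G_i^{-1}=Z_i+\Delta_i-S^\cJ(G)_i$. By uniqueness in~\eqref{mde}, the restriction of $G$ to $\cJ$ equals $\sE(Z+\Delta-\Xf^\cJ)^{-1}$. The resolvent identity gives $\|G_i-G_i^\cJ\|\le2\varepsilon'/\eta^2$, and we take $\varepsilon'$ small.
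\end{proof}

\begin{proposition}\label{pr-half}
\begin{enumerate}[label=\roman*)]
\item For each $c>0$, there are $c',C>0$ such that the following holds for $n$ large, with probability at least $1-n^{-2}$: $\|\sqrt2\,\Sigma_\cJ\|\le C$, and $\smin(sI-\sqrt2\,\Sigma_\cJ)\ge c'$ for every $s$ with $m(s)\ge c$.
\item Suppose that $m(s_n)\to0$, and let $L>0$. There are $\eta>0$ and, for each $n$, an index $i$ and a choice $\Sigma'\in\{\Sigma,\Sigma^\T\}$, such that $M=s_nI-\sqrt2\,\Sigma'_\cJ$ satisfies
\[
\PP\bigl[i\in\cJ,\ [(MM^\T+\eta^2)^{-1}]_{ii}>L^2\bigr]\to1/2 .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
i) If $m(s)\ge c$, then $\omega(s,\eta)\le c^{-2}$. By Lemma~\ref{lm-half}, $\omega^\cJ(s,\eta)\le c^{-2}+1$ with probability at least $1-n^{-5}$. Lemma~\ref{lm-gap} then gives $m^\cJ(s)^2+\eta^2\ge c_1$, where $c_1>0$ depends only on $c$ and $C_V$. Choose $\eta^2=c_1/2$, and apply Lemma~\ref{lm-free}-i) conditionally on $\cJ$. This gives the bound for one value of $s$, and the bound on the norm, with probability $1-O(n^{-5})$. Least singular values are $1$-Lipschitz in $s$, and $|s|\ge C+1$ is covered by the norm bound. A union bound over a net of bounded cardinality concludes.

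ii) The sequence $(s_n)$ is bounded, since $m(s)\geq|s|-\|\Xf\|$. By Lemma~\ref{lm-gap}, we can fix $\eta$ so small that $\omega(s_n,\eta)\ge L^2+1$ for $n$ large. Some diagonal entry of some block $W_i$ is then at least $L^2+1$. Take $\Sigma'=\Sigma$ if it is the first entry, and $\Sigma'=\Sigma^\T$ otherwise. On the event $[i\in\cJ]$, the corresponding entry of $((X^\cJ-s_nB)^2+\eta^2)^{-1}$ is $[(MM^\T+\eta^2)^{-1}]_{ii}$. Lemmas~\ref{lm-half} and~\ref{lm-free}-ii) conclude.
\end{proof}

We shall also use the elementary implication
\begin{equation}\label{reg}
Mw=b\quad\Longrightarrow\quad\|w\|^2\ge b^\T(MM^\T+\eta^2)^{-1}b .
\end{equation}

\subsection{Proof of Theorem~\ref{th-prof}}

By Lemma~\ref{lm-free}-i) and a net as above, (a) is equivalent to $\liminf_n\inf_{s\ge\sqrt2}m(s)>0$.

Assume (a). On the event of Proposition~\ref{pr-half}-i), we have $N(\Sigma_\cJ)=0$. Since $N\le n$, we get $\delta(\Sigma)\le1/n$. Also, $\delta(\tau\Sigma')\le\delta(\Sigma)$ for $\tau\in(0,1]$. On the same event, with $s=\sqrt2/\tau$,
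\[
\smin(I-\tau\Sigma'_\cJ)\ge\frac{\max(c',s-C)}{s}\ge\frac{c'}{c'+C}.
\]
So the linear model satisfies $\|x\|\le L\|r\|$ with $L=1+C/c'$, and Theorem~\ref{th-gal}-iii) gives (b).

Assume that (a) fails. Along a subsequence, there are $s_n\ge\sqrt2$ with $m(s_n)\to0$. After slightly increasing $s_n$, the sequence $\tau_n=\sqrt2/s_n$ is admissible. Given $L$, take $i$ and $\Sigma'$ from Proposition~\ref{pr-half}-ii). Along a further subsequence, the choice between $\Sigma$ and $\Sigma^\T$ is constant. Let $r=\pm e_i$ with a fair sign, where $e_i$ is the canonical basis vector. The linear model of $\tau_n\Sigma'$ satisfies $Mx_\cJ=s_nr_\cJ$. By~\eqref{reg}, $\|x\|>L$ with probability at least $1/2-o(1)$. By~\eqref{markov}, (b) fails. \qed

\subsection{Proofs of Theorem~\ref{th-law} and Corollary~\ref{cor}}

For $s=\sqrt2$, the substitution $\chi=\sqrt2g$, $q=2d$ turns~\eqref{cav} into~\eqref{sys}. Lemma~\ref{lm-cav} gives existence and uniqueness, with $q_i\le2/m(\sqrt2)^2$. By Theorem~\ref{th-gal}-iii), we may replace $u_\star$ with $|x|$.

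We work on the event of Proposition~\ref{pr-half}-i), and put $M=\sqrt2(I-\Sigma_\cJ)$. Given $(\Sigma,\cJ)$, the vector $x_\cJ$ is Gaussian with covariance $Q=2(M^\T M)^{-1}$, and $\|Q\|$ is bounded. Since $M$ and $H_{\sqrt2}$ have bounded inverses, regularizing by $\eta$ changes $Q$ and $W$ by $O(\eta^2)$. Lemmas~\ref{lm-free}-ii) and~\ref{lm-half} thus give $n^{-1}\sum_{i\in\cJ}|Q_{ii}-q_i|\to0$ in probability.

Let $\varphi$ be Lipschitz, or $\varphi(t)=t^2$. By the Gaussian Poincar\'e inequality, the conditional variance of $n^{-1}\sum_i\varphi(|x_i|)$ is $O(1/n)$. Up to a term that vanishes in probability, its conditional mean is
\[
\frac1n\sum_i\bigl(\mathbf 1_{i\in\cJ}\,\EE\varphi(\sqrt{q_i}|\xi|)+\mathbf 1_{i\notin\cJ}\,\varphi(0)\bigr).
\]
This has mean $n^{-1}\sum_i\EE\varphi((\sqrt{q_i}\xi)_+)$ and variance $O(1/n)$. The mixtures in the statement form a precompact family for $\boldsymbol d_2$, so these test functions suffice. Theorem~\ref{th-law} follows.

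For the corollary, note that $|\rho|\le1$. Consider the free model with two species, $v_{12}=v_{21}=\sigma^2$ and $t_{12}=\rho\sigma^2$, and mark it with a superscript $0$. Its equation~\eqref{mde} is invariant under the exchange of the species and under conjugation by $B$. Hence $G^0_1=G^0_2$ and $W^0=\omega^0I$. The block diagonal matrix with $n$ blocks $G_1^0$ solves the equation for $\Sigma$, up to a perturbation of $Z$ that tends to zero. As in Lemma~\ref{lm-half}, for fixed $\eta$ and uniformly in $s$,
\begin{equation}\label{W0}
\max_i\|W_i-\omega^0(s,\eta)I\|\to0 .
\end{equation}
Apply Lemma~\ref{lm-cav} to this model, with $\gamma=\sigma g_1=\sigma g_2$. For $s>0$, we find that $m^0(s)>0$ if and only if $s=\sigma(1/\gamma+\rho\gamma)$ for some $0<|\gamma|<1$, that is, if and only if $s>\sigma(1+\rho)$.

If $\sigma(1+\rho)<\sqrt2$, then $\inf_{s\ge\sqrt2}m^0(s)>0$. As in Proposition~\ref{pr-half}-i), \eqref{W0} and Lemma~\ref{lm-gap} give (a). Letting $\eta\to0$ in~\eqref{W0} shows that $\max_i|q_i-2d_1^0|\to0$, and solving~\eqref{cav} gives $2d_1^0=q_0$.

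Otherwise, $m^0(\sqrt2)=0$, and Lemma~\ref{lm-gap} gives $\omega^0(\sqrt2,\eta)\to\infty$ as $\eta\to0$. By~\eqref{W0}, $m(\sqrt2)\to0$, so (a) fails. Moreover, by~\eqref{reg}, \eqref{W0} and Lemmas~\ref{lm-free} and~\ref{lm-half},
\[
\frac{\|x\|^2}n\ge\frac2n\,r_\cJ^\T(MM^\T+\eta^2)^{-1}r_\cJ\toP\omega^0(\sqrt2,\eta).
\]
With~\eqref{markov}, this proves~\eqref{div}. \qed

\subsection{Proof of Theorem~\ref{th-norm}}

Here $\Xf=\Sigma_{\mathrm{free}}\otimes B_0$, where $\Sigma_{\mathrm{free}}$ is self-adjoint. Its spectrum is symmetric, because the parity operator of the Fock space conjugates it to its opposite. Let $\lambda_n=\|\Xf\|$. Then $m(s)=s-\lambda_n$ for $s\ge\lambda_n$, and $\|\Sigma\|-\lambda_n\to0$ in probability.

Fix $\varepsilon>0$. Proposition~\ref{pr-half}-i) gives $\PP[\sqrt2\lmax(\Sigma_\cJ)\ge\lambda_n+\varepsilon]\to0$. On the event of Proposition~\ref{pr-half}-ii) with $s_n=\lambda_n$ and $L=1/\varepsilon$, we have $\smin(M)<\varepsilon$. Hence $\PP[\sqrt2\lmax(\Sigma_\cJ)\ge\lambda_n-\varepsilon]\ge1/2-o(1)$. By~\eqref{two}, both estimates hold for $\lambda_+(\Sigma)$ in place of $\lmax(\Sigma_\cJ)$.

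Finally, $\lambda_+(\Sigma)$ is a convex $\sqrt2$-Lipschitz function of independent variables bounded by $K_n^{-1/2}$. By the convex Poincar\'e inequality \cite[Th.~3.17]{blm}, its variance is $O(1/K_n)$. The result follows. \qed

\section{Proof of Theorem~\ref{th-bdd}}
\label{prf-bdd}

We condition on $\cJ$, and write $k=|\cJ|$, $A=\Sigma_\cJ$ and $v=\EE\Sigma_{12}^2$.

\subsection{Below the threshold}

We follow the characteristic polynomial method of Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{bcg}, which was applied to sparse matrices in \cite{cos}. Fix $\beta\in(\sigma^2/2,1)$. The event $[kv>\beta]$ has an exponentially small probability, and $N\le n$. We may thus work along any sequence with $kv\le\beta$.

Let $p(z)=\det(I-zA)$. Distinct multilinear monomials in the entries of $A$ are orthogonal, so that
\[
\EE|p(z)|^2\le\sum_l\binom kl\,l!\,(v|z|^2)^l\le\frac1{1-\beta|z|^2},\qquad|z|<\beta^{-1/2}.
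\]
Hence $p$ is tight as a holomorphic function on this disk. For $1<R<\beta^{-1/2}$, Jensen's formula also gives $\EE R^{2N(A)}\le(1-\beta R^2)^{-1}$. In particular, $N(A)$ is uniformly integrable.

Fix $l$, and expand $\tr A^l$ over closed walks. Put $\theta=\max(a,\sqrt\beta)<1$. There are three kinds of walks.
\begin{itemize}
\item Walks that go once around a directed cycle. Their sum has second moment at most $l\beta^l$.
\item Walks that go $h\ge2$ times around a directed cycle of length $l/h$. For each $h$, their sum has mean absolute value at most $(\beta a^{h-2})^{l/h}\le\theta^l$.
\item The other walks, whose graphs have more directed edges than vertices. The union of two such graphs has the same property. In the second moment of their sum, a non-zero term uses each edge at least twice, so each edge contributes at most $v$. This second moment is therefore $O(v)\to0$.
\end{itemize}
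Thus $\limsup_n\EE|\tr A^l|\le2l\theta^l$. Let $p_\infty$ be a subsequential limit in law of $p$. Near zero, $p_\infty(z)=\exp(-\sum_lc_lz^l/l)$, where $c_l$ is the limit in law of $\tr A^l$. By Fatou's lemma, $\EE|c_l|\le2l\theta^l$. The series therefore converges almost surely for $|z|<1/\theta$, and $p_\infty$ has no zero in the closed unit disk. It follows that $\PP[N(A)>0]\to0$ and that $1/|p(1)|$ is tight. By uniform integrability, $\delta(\Sigma)\to0$.

The $(i,j)$ entry of the adjugate of $I-A$ is a signed sum of distinct multilinear monomials. Each consists of a path from $i$ to $j$ and a collection of disjoint cycles. So each row of the adjugate has mean squared norm at most $(1-\beta)^{-2}$, and $\EE\,p(1)^2\|x\|^2\le n(1-\beta)^{-2}$. Hence $\|x\|^2/n$ is tight, and so is $\|u_\star\|^2/n$ by Theorem~\ref{th-gal}-iii).

\subsection{At and above the threshold}

Now $k/n\to1/2$ and $kv\to\beta=\sigma^2/2\ge1$. Put $M=I-A$ and $Q(\eta)=(MM^\T+\eta^2)^{-1}$. Changing one row of $A$ changes $\tr Q(\eta)$ by at most $2/\eta^2$, so this trace has variance $O(k)$. Passing to a subsequence, we may assume that $\EE Q_{11}(\eta)\to w(\eta)$ for all rational $\eta>0$. By~\eqref{reg},
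\[
\|x\|^2/k\ \ge\ r_\cJ^\T Q(\eta)r_\cJ/k\toP w(\eta).
\]
In view of~\eqref{markov}, it suffices to show that $w_*=\sup_\eta w(\eta)$ is infinite. Suppose that it is finite.

Let $\alpha$ and $\gamma$ be the first row and the first column of $A$, without the diagonal entry. Let $M'$ be the remaining block of $M$, and let $Q'=(M'M'^\T+\eta^2)^{-1}$. The Schur complement formula for the resolvent of $\left[\begin{smallmatrix}0&M\\M^\T&0\end{smallmatrix}\right]$ at $\ii\eta$ gives
\[
Q_{11}(\eta)=\frac{1+b_\eta}{(1-c_\eta)^2+\eta^2(1+a_\eta)(1+b_\eta)},
\]
where
\[
a_\eta=\alpha^\T(M'^\T M'+\eta^2)^{-1}\alpha,\qquad b_\eta=\gamma^\T Q'\gamma,\qquad c_\eta=\alpha^\T M'^\T Q'\gamma .
\]
By independence, $\EE c_\eta^2\le kv^2/\eta^2\to0$. By interlacing, $\EE a_\eta=\EE b_\eta\to\beta w(\eta)\le\beta w_*$.

Fix a rational $\eta_0>\eta$. The fraction above increases with $b_\eta$, so we may replace $b_\eta$ with the smaller $b_{\eta_0}$. The latter is bounded in $L^2$, since $b_{\eta_0}\le\|\gamma\|^2/\eta_0^2$. Letting $n\to\infty$ and then $\eta\to0$, the new denominator tends to $1$ in probability. Hence $w_*\ge1+\beta w(\eta_0)$. Letting $\eta_0\to0$ gives $w_*\ge1+\beta w_*$, which is impossible for $\beta\ge1$. \qed

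\appendix
\section{Proof of Lemma~\ref{lm-free}}
\label{anx}

i) We use the following combination of the universality theorem of Brailovskaya and van Handel \cite[Th.~2.6]{bvh} with the main theorem of \cite{bcsv}. Let $Y=Y_0+\sum_kY_k$ be a self-adjoint $d\times d$ matrix, where $Y_0$ is deterministic and the $Y_k$ are independent, self-adjoint and centered, with $\|Y_k\|\le R$. Let $\varsigma^2=\|\EE(Y-Y_0)^2\|$, and let $\upsilon^2$ be the norm of the covariance matrix of the entries of $Y$. For $t\ge\log d$, with probability at least $1-(d+1)e^{-t}$, the Hausdorff distance between the spectra of $Y$ and of its free model is at most
\[
C\bigl((\upsilon\varsigma)^{1/2}t^{3/4}+\upsilon t^{1/2}+R^{1/3}\varsigma^{2/3}t^{2/3}+Rt\bigr),
\]
where $C$ is universal. For $Y=X-sB$, we have $d\le2n$, $R\le K_n^{-1/2}$, $\upsilon^2\le4/K_n$ and $\varsigma^2\le C_V$. With $t=7\log n$, the bound tends to zero. The case $s=0$ gives the statement on the norms.

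ii) By~i) and polynomial approximation, it suffices to show that $[(X-sB)^k]_{ii}-[\sE H_s^k]_{ii}\to0$ in $L^2$ for each fixed $k$. This is Wigner's moment argument. The first two moments of an entry are sums over one or two closed walks from $i$, with bounded deterministic factors inserted between the steps. A term vanishes unless each edge is used at least twice.

Consider a shape with $l$ steps and $p+1$ vertices. Summing the labels along a spanning tree bounds its contribution by a constant times $C_V^pK_n^{-(l-2p)/2}$. Only the trees with each edge used exactly twice remain in the limit. Two closed walks that cover such a tree share only the root. Allowing the labels to coincide changes these sums by $O(1/K_n)$. The resulting sums are the non-crossing pairing formula for the entry of $\sE H_s^k$ and its square, respectively. This proves the claim.

All these estimates depend only on $C_V$, $K_n$ and $n$. They therefore hold for $\sqrt2\,\Sigma_J$, with the constants $2C_V$ and $K_n/2$. \qed

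\end{document}
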